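# Averaging commutes with adjoints: a short proof of the martingale structure of thermodynamic functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Jia and Jin showed that the log-likelihood ratio of a slow–fast diffusion, against a comparable diffusion or its time reversal, converges to the log-likelihood ratio of the averaged processes plus an anomalous part whose negative exponential is a martingale. We give one short proof of both cases. A likelihood ratio is encoded by a differential operator, time reversal replaces this operator by an adjoint, and averaging commutes with adjoints. We also remove a confinement assumption from the time-reversed case and prove the integral fluctuation theorem for the whole limit.

## 1. Previous work and what is new

The anomalous part of entropy production was studied by Celani, Bo, Eichhorn and Aurell [2]. Fluctuation theorems for it were derived by Kawaguchi and Nakayama [3] and by Bo and Celani [4]. Rigorous limits for Langevin systems are due to Birrell [5] and Lim [6]. Xie and Zhang [7] recently proved uniform-in-time weak convergence of the joint slow–fast law.

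The general martingale theorem is due to Ge, Jia and Jin [1, Theorems 3.4 and 4.9], and theirs is the only proof I know. They treat the forward and backward cases separately. I keep their idea of adjoining the functional as an extra slow variable, but use none of their lemmas. Here both cases follow from one statement, Proposition 4, and the long parts of their proof are replaced as follows.

| In [1] | Here |
|---|---|
| Two auxiliary diffusions, a backward stochastic integral and an explicit expansion (Lemmas 8.1–8.3, 8.5) | The Feynman–Kac formula (Lemma 1) |
| Four computations with averaged coefficients (Proposition 4.7, Lemmas 8.7–8.9) | The adjoint of a product (Lemma 3) |
| Matched asymptotic expansions imported from compact manifolds, and a confinement assumption (Lemma 8.6) | An energy estimate and a maximal inequality (Proposition 5) |

The averaged coefficients of the functional are never computed. The averaging theorem, which [1] quotes, is proved in Lemma 2.

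Several ingredients are familiar elsewhere. Tilted generators and their adjoints underlie the fluctuation relations of [8, 9]. Elliptic homogenization is known to commute with transposition [10]. Energy estimates for powers of a solution go back to Moser [11], and ratios of densities are used as reverse martingales in [12].

## 2. Statement

### The model

Let $z=(x,y)\in\mathbb R^m\times\mathbb R^n$ and $0<\epsilon\le1$. A prime denotes transposition. The process $Z^\epsilon=(X^\epsilon,Y^\epsilon)$ solves
$$
dX^\epsilon=(b+\epsilon^{-1}f)\,dt+\sigma\,dW,\qquad
dY^\epsilon=(\epsilon^{-1}g+\epsilon^{-2}c)\,dt+\epsilon^{-1}\eta\,dW .
$$
All coefficients are functions of $(x,y,t)$. The process starts at a time $t_0$ from an arbitrary law independent of $\epsilon$. Put $a=\sigma\sigma'$, $h=\sigma\eta'$, $\alpha=\eta\eta'$ and $\Sigma=\binom{\sigma}{\eta}$. The generator is $L^\epsilon=\epsilon^{-2}L_0+\epsilon^{-1}L_1+L_2$, where
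$$
L_0=c\cdot\nabla_y+\tfrac12\alpha:\nabla_y^2,\qquad
L_1=f\cdot\nabla_x+g\cdot\nabla_y+h^{ij}\partial_{x_i}\partial_{y_j},\qquad
L_2=b\cdot\nabla_x+\tfrac12a:\nabla_x^2 .
$$
We assume the following.

* **(H1)** The coefficients, including those of the comparable processes below, are in $C_b^\infty$.
* **(H2)** $\Sigma\Sigma'\ge\lambda I$ for some $\lambda>0$.
* **(H3)** $\sup_{x,t}c(x,y,t)\cdot y\to-\infty$ as $|y|\to\infty$.

Then $L_0$ has a unique invariant density $\rho(x,\cdot,t)$, which is smooth and positive. Write $\Pi u=\int u\rho\,dy$, and call $u$ *centred* if $\Pi u=0$.

* **(H4)** $f$ is centred, and so is $\tilde f$ below.

The slow component converges to an averaged diffusion $X$ (Lemma 2).

**Forward functional** ($t_0=0$). Let $\hat L^\epsilon$ be $L^\epsilon$ with $b,g$ replaced by $\hat b,\hat g$. Let $F^\epsilon_t=\log\frac{dP}{d\hat P}(Z^\epsilon)$. Here $P$ is the law of $Z^\epsilon$ on $[0,t]$, and $\hat P$ is that of the $\hat L^\epsilon$-diffusion with the same initial law.

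**Backward functional** ($t_0=-1$). Let $\tilde L^\epsilon$ be $L^\epsilon$ with $b,f,g$ replaced by $\tilde b,\tilde f,\tilde g$. Run the diffusion with generator $\tilde L^\epsilon_{t-s}$, $0\le s\le t$, from the law of $Z^\epsilon_t$. Let $Q$ be the law of its time reversal, and put $G_t^\epsilon=\log\frac{dP}{dQ}(Z^\epsilon)$. In this case we assume, as in [1],
$$
\textbf{(C1)}\quad f+\tilde f=\rho^{-1}\nabla_y\cdot(\rho h),\qquad\qquad
\textbf{(C2)}\quad 2c=\rho^{-1}\nabla_y\cdot(\rho\alpha).
$$

The *regular parts* $F^{(1)}$ and $G^{(1)}$ are defined in the same way from $X$ and the averaged comparable processes.

**Theorem.** *Let $\Phi$ stand for $F$ or $G$.*

**(a)** *$\Phi^\epsilon_t$ and $\Phi_t^{(1)}$ are well defined: the laws being compared are equivalent.*

**(b)** *$(X^\epsilon,\Phi^\epsilon)\Rightarrow(X,\Phi)$ in $C([0,T],\mathbb R^{m+1})$, where $\Phi=\Phi^{(1)}+\Phi^{(2)}$ and*
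$$
\Phi^{(2)}_t=\int_0^t\xi(X_s,s)\,dB^\circ_s+\frac12\int_0^t\xi(X_s,s)^2\,ds. \tag{1}
$$
*Here $\xi$ is a bounded function and $B^\circ$ is a Brownian motion independent of $X$.*

**(c)** *$e^{-\Phi^{(2)}}$ is a martingale, also conditionally on the whole path of $X$. Moreover $\mathbb Ee^{-\Phi_t}=1$.*

**(d)** *$e^{-F^\epsilon}$, $e^{-F}$ and $e^{-F^{(1)}}$ are martingales, and $e^{-F^{(1)}}$ is orthogonal to $e^{-F^{(2)}}$.*

The filtration in the limit is that of $(X,B^\circ)$. The theorem contains every conclusion of [1, Theorems 3.4 and 4.9]. It adds the conditional statement in (c) and the identity $\mathbb Ee^{-G_t}=1$, which [1, end of Section 4] says may fail.

### Comparison of hypotheses

The list of conditions in [1] asks only for ellipticity of $\alpha$ and existence of $\rho$. Conditions (H2) and (H3) make explicit what the proof there uses. If either is simply omitted, the statement fails already for $m=n=1$.

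* The proof in [1] inverts the full diffusion matrix and applies a bounded-coefficient averaging lemma to the Girsanov integrand. Boundedness of that integrand for all comparable drifts is (H2). If $\sigma=0$, $f=0$ and $b\ne\hat b$ are constants, the two laws are singular.
* The Poisson equation and the averaging theorem are quoted in [1] from Pardoux and Veretennikov [13], whose recurrence hypothesis is (H3). If $\alpha=1$, $c=-y/(1+y^2)$ and $f=\tanh y$, then $\rho$ is the Cauchy density. Every solution of $L_0\phi=-f$ then grows at least quadratically, so the averaged process is undefined.

In the other direction, I drop [1, Assumption 4.8]. It requires $Z^\epsilon$ to stay in a compact set up to time $T$ with high probability, uniformly in $\epsilon$. This never holds. For large $N$ we have $L^\epsilon e^{Ny_1}\ge\epsilon^{-2}e^{Ny_1}$, so by Dynkin's formula the mean exit time from a compact set is $O(\epsilon^2)$. Section 7 supplies the step for which that assumption was used.

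## 3. Standard tools

Let $\mathcal P$ be the algebra of smooth functions of $(x,y,t)$ whose derivatives of every order $\ge0$ grow at most polynomially in $y$, uniformly in $(x,t)$. A process is $o(1)$ if it tends to $0$ in probability, uniformly on the time interval. A star denotes the formal adjoint with respect to Lebesgue measure.

We quote three results.

**(S1) Poisson equation** ([13]; [14, Theorem 2.1, Lemmas 3.1–3.2], with parameter $(x,t)$). All moments of $\rho$ are bounded uniformly in $(x,t)$, and $\Pi$ maps $\mathcal P$ into $C_b^\infty$. For $u\in\mathcal P$ there is a unique centred $\Gamma u\in\mathcal P$ with
$$-L_0\Gamma u=u-\Pi u.$$
(The higher $y$-derivatives are controlled by interior Schauder estimates.) Both $\Pi$ and $\Gamma$ act in $y$ alone, so they commute with multiplication by functions of $(x,t)$.

**(S2) Parabolic equations** [15, Chapters 1, 2, 9]. A uniformly elliptic diffusion with $C_b^\infty$ coefficients has a smooth positive transition density whose derivatives obey Gaussian bounds. For $C_c^\infty$ data, this kernel gives solutions of the two Kolmogorov equations that are bounded with all derivatives on finite time intervals. In particular, for any initial law, the density at times $t>t_0$ is smooth and positive. Each of its derivatives is bounded in $L^1$, uniformly on $[t_0+\delta,T]$ for $\delta>0$. No uniformity in $\epsilon$ is needed here.

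**(S3) Convergence to a diffusion** ([16, Theorem 7.4.1]; well-posedness follows from [17, Theorem 5.2.3]). Let $w,A\in C_b^\infty$ with $A\ge0$. Suppose that continuous adapted processes $X^\epsilon$ and continuous local martingales $M^\epsilon$ satisfy
$$
X^\epsilon=X^\epsilon_{t_0}+\int w(X^\epsilon_s,s)\,ds+M^\epsilon+o(1),\qquad
\langle M^\epsilon\rangle=\int A(X^\epsilon_s,s)\,ds+o(1).
$$
If $X^\epsilon_{t_0}$ converges in law, then $X^\epsilon$ converges weakly to the diffusion with generator $w\cdot\nabla+\frac12A:\nabla^2$.

## 4. Likelihood ratios as operators

Let $Z$ be any uniformly elliptic diffusion with $C_b^\infty$ coefficients, generator $L$ and noise $S\,dW$. An operator $K$ with smooth coefficients and the same second-order part as $L$ can be written uniquely as
$$K=L-(S\theta)\cdot\nabla+V,\qquad\theta\in\operatorname{range}S'.$$
Define
$$
H_t[K]=\int_0^t\theta\cdot dW+\int_0^t\big(\tfrac12|\theta|^2-V\big)\,ds .
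$$
This is a functional of the path of $Z$, because $\theta\in\operatorname{range}S'$. The process $N=e^{-H[K]}$ solves $dN=N(V\,dt-\theta\cdot dW)$. Hence, for smooth $u$,
$$
d\big(N_t\,u(Z_t,t)\big)=N(\partial_t+K)u\,dt+N(S'\nabla u-u\theta)\cdot dW. \tag{2}
$$

**Lemma 1.** *Let $\hat L,\tilde L$ be diffusion generators with $C_b^\infty$ coefficients and the same second-order part as $L$. The forward functional of $Z$ is well defined and equals $H[\hat L]$. If $Z_t$ has a positive density $p_t$ for $t\ge0$, the backward functional is well defined too. For any smooth $\rho(z,t)>0$, it equals*
$$
H_t\big[\rho^{-1}\tilde L^*\rho+\partial_t\log\rho\big]+\log\frac p\rho(Z_0,0)-\log\frac p\rho(Z_t,t). \tag{3}
$$

*Proof.* The first claim is Girsanov's theorem.

For the second, start with $\rho=1$ and $K=\tilde L^*$, so that $\theta$ and $V$ are bounded. Under $Q$, the path read from time $t$ down to $0$ is Markov with initial density $p_t$. Let $k(r,z_1;s,z)$ be its transition density from $z_1$ at time $r$ to $z$ at time $s<r$.

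For $\chi\in C_c^\infty$, the function $u(z,s)=\int\chi(z_1)k(r,z_1;s,z)\,dz_1$ solves $(\partial_s+K)u=0$ with $u(\cdot,r)=\chi$. By (2) and (S2), $Nu$ is a martingale. Thus
$$\mathbb E\big[N_r/N_s;\ Z_r\in dz_1\mid Z_s=z\big]=k(r,z_1;s,z)\,dz_1.$$
For $0=s_0<\dots<s_j=t$, the Markov property now gives
$$
\mathbb E\Big[N_t\frac{p_t(Z_t)}{p_0(Z_0)};\ Z_{s_i}\in dz_i\ \text{for all }i\Big]
=p_t(z_j)\prod_{i=1}^jk(s_i,z_i;s_{i-1},z_{i-1})\,dz_0\cdots dz_j .
$$
These are the finite-dimensional distributions of $Q$. So $dQ/dP=N_t\,p_t(Z_t)/p_0(Z_0)>0$, which is (3) for $\rho=1$.

For general $\rho$, let $K^\rho$ be the operator in (3). Its data are $\theta-S'\nabla\log\rho$ and $\rho^{-1}(\partial_t+K)\rho$. So (2) with $u=\rho$ shows that $e^{-H_t[K^\rho]}=N_t\,\rho(Z_t,t)/\rho(Z_0,0)$. Hence (3) does not depend on $\rho$. ∎

## 5. Averaging

Let $K^\epsilon=\epsilon^{-2}L_0+\epsilon^{-1}K_1+K_2$, where $K_1,K_2$ are differential operators in $z$ with coefficients in $\mathcal P$. Its *average* is the differential operator
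$$
\overline K=\Pi\,(K_2+K_1\Gamma K_1),\qquad\text{acting on functions of }x. \tag{4}
$$

The next lemma is the classical corrector argument, as in [13]. We prove it because we need unbounded slow coefficients and time dependence.

**Lemma 2.** *Allow $b,f,\sigma\in\mathcal P$, and require uniform ellipticity only of $\alpha$. Suppose that the initial laws of $Z^\epsilon$ converge weakly. Then*
$$\epsilon\,u(Z^\epsilon_t,t)=o(1)\qquad\text{for every }u\in\mathcal P, \tag{5}$$
*and $X^\epsilon$ converges weakly to the diffusion $X$ with generator $\overline L=w\cdot\nabla+\frac12A:\nabla^2$. Here $w,A\in C_b^\infty$, and $A\ge\lambda I$ under (H2).*

*Proof.* By (H3), for even $k\ge4$ and $|y|\le1/\epsilon$,
$$L^\epsilon|y|^k\le\epsilon^{-2}k|y|^{k-2}(c\cdot y+C_k)\le\epsilon^{-2}\big(C_k'-|y|^{k-2}\big).$$
Let $0<\delta\le\frac12$, and let $\tau$ be the first time that $|Y^\epsilon|\ge\epsilon^{-\delta}$. Given the starting point, Dynkin's formula yields
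$$
\mathbb E|Y^\epsilon_{\tau\wedge T}|^k+\epsilon^{-2}\,\mathbb E\int_{t_0}^{\tau\wedge T}|Y^\epsilon_s|^{k-2}ds\le|Y^\epsilon_{t_0}|^k+C\epsilon^{-2}. \tag{6}
$$
Taking $k>2/\delta$ and using tightness of the initial laws, we get $\mathbb P(\tau\le T)\to0$. As $\delta$ is arbitrary, (5) follows. Therefore $\epsilon\int u\,ds$ and $\epsilon\int u\,dW$ are also $o(1)$ for $u\in\mathcal P$.

Put $\phi=\Gamma f$ and $\check\sigma=\sigma+(\nabla_y\phi)\eta$. Itô's formula for $\epsilon^2\Gamma u$ and for $x+\epsilon\phi$ gives
$$
\int(u-\Pi u)\,ds=o(1),\qquad
X^\epsilon=X^\epsilon_{t_0}+\int(b+L_1\phi)\,ds+\int\check\sigma\,dW+o(1).
$$
So (S3) applies with $w=\Pi(b+L_1\phi)$ and $A=\Pi(\check\sigma\check\sigma')$. Since $\check\sigma=(I,\nabla_y\phi)\Sigma$, condition (H2) gives $A\ge\lambda I$.

Finally, the identity $\Pi L_0(\phi\phi')=0$ gives
$$A=\Pi\big(a+\phi f'+f\phi'+(\nabla_y\phi)h'+h(\nabla_y\phi)'\big).$$
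Since $\Gamma L_1\chi=\phi\cdot\nabla\chi$ for $\chi=\chi(x)$, these $w$ and $A$ are the coefficients of (4). ∎

These are also the averaged coefficients used in [1].

Now write $K^\dagger u=\rho^{-1}K^*(\rho u)$. This is the formal adjoint for the pairing $(u,v)=\int uv\rho\,dx\,dy$ at a fixed time.

**Lemma 3.** *Assume (C2).*

**(i)** *The first derivatives of $\log\rho$ lie in $\mathcal P$, $\Pi\,\partial_t\log\rho=0$, and $L_0^\dagger=L_0$.*

**(ii)** *Averaging commutes with adjoints: $\overline{K^\dagger}=(\overline K)^*$. If $\Pi K_1$ vanishes on functions of $x$, so does $\Pi K_1^\dagger$.*

*Proof.* (i) Condition (C2) says that
$$L_0u=(2\rho)^{-1}\nabla_y\cdot(\rho\alpha\nabla_yu), \tag{7}$$
which is symmetric. It also gives $\nabla_y\log\rho\in C_b^\infty$, so $\ell=\log\rho-\log\rho|_{y=0}$ lies in $\mathcal P$. For a bump function $\zeta(y)$ of integral one, $\rho|_{y=0}=\Pi(\zeta e^{-\ell})$. Thus $\rho$ is smooth in all variables.

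The moment bounds allow us to differentiate $\int\rho\,dy=1$ in $x$ or $t$. This gives $\Pi\,\partial\log\rho=0$, and hence $\partial\log\rho=\partial\ell-\Pi\partial\ell\in\mathcal P$.

(ii) By (i), the $K_j^\dagger$ have coefficients in $\mathcal P$. We may integrate by parts freely on functions in $\mathcal P$ with compact support in $x$. The operator $\Gamma$ is symmetric on such functions, because $(u,\Gamma v)=-(L_0\Gamma u,\Gamma v)$. So for $\chi,\zeta\in C_c^\infty(\mathbb R^m)$,
$$
\int\zeta\,\overline K\chi\,dx=\big(\zeta,(K_2+K_1\Gamma K_1)\chi\big)
=\big((K_2^\dagger+K_1^\dagger\Gamma K_1^\dagger)\zeta,\chi\big)=\int\chi\,\overline{K^\dagger}\zeta\,dx .
$$
The last claim follows from $(K_1^\dagger\zeta,\chi)=(\zeta,K_1\chi)$. ∎

## 6. Proof of the theorem

**Proposition 4.** *Suppose that the laws of $Z_0^\epsilon$ converge weakly, and let*
$$
K^\epsilon=L^\epsilon-\beta_1\cdot\nabla_x-\epsilon^{-1}\beta_2\cdot\nabla_y+\epsilon^{-1}\kappa+\nu, \tag{8}
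$$
*where $\beta_1,\beta_2,\kappa,\nu\in\mathcal P$ and $\kappa$ is centred. Then $\overline K$ has the same second-order part as $\overline L$, and*
$$
\big(X^\epsilon,H[K^\epsilon]\big)\Rightarrow\big(X,\ H[\overline K]+\Phi^{(2)}\big)
$$
*with $\Phi^{(2)}$ of the form (1). Here $H[K^\epsilon]$ is taken along $Z^\epsilon$, and $H[\overline K]$ along $X$.*

*Proof.* The data of $K^\epsilon$ are $V=\epsilon^{-1}\kappa+\nu$ and $\theta=\Sigma'(\Sigma\Sigma')^{-1}\binom{\beta_1}{\beta_2}\in\mathcal P$. Note that $\theta$ does not depend on $\epsilon$.

Adjoin $r=H[K^\epsilon]$ as an extra slow variable. The enlarged generator is $\epsilon^{-2}L_0+\epsilon^{-1}\mathcal L_1+\mathcal L_2$, with
$$
\mathcal L_1=L_1+(\beta_2\cdot\nabla_y-\kappa)\partial_r,\qquad
\mathcal L_2=L_2+(\beta_1\cdot\nabla_x-\nu)\partial_r+\tfrac12|\theta|^2(\partial_r+\partial_r^2).
$$
Thus $\mathcal L_j(e^{-r}u)=e^{-r}K_ju$ for $u=u(x,y,t)$. Since $\Pi$ and $\Gamma$ commute with $e^{-r}$, formula (4) gives
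$$
\overline{\mathcal L}(e^{-r}\chi)=e^{-r}\,\overline K\chi\qquad\text{for }\chi=\chi(x). \tag{9}
$$

By Lemma 2, $(X^\epsilon,H[K^\epsilon])$ converges to a diffusion $(X,H)$ with generator $\overline{\mathcal L}$. Its coefficients are bounded and independent of $r$. Since $A\ge\lambda I$, a block Cholesky factorization of its diffusion matrix realizes it as
$$
dX=w\,dt+A^{1/2}dB,\qquad dH=w_0\,dt+\vartheta\cdot dB+\xi\,dB^\circ .
$$
Here $w_0,\vartheta,\xi$ are bounded functions of $(X_t,t)$, and $X_0,B,B^\circ$ are independent. The first equation has a unique strong solution, so $X$ is independent of $B^\circ$.

Identity (9) now reads
$$
\overline K=\overline L-(A^{1/2}\vartheta)\cdot\nabla+\tfrac12|\vartheta|^2+\tfrac12\xi^2-w_0 .
$$
By definition, then, $dH[\overline K]=\vartheta\cdot dB+(w_0-\frac12\xi^2)\,dt$. Subtracting this from $dH$ leaves $\xi\,dB^\circ+\frac12\xi^2dt$. ∎

### Parts (a) and (b), forward case

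The operator $\hat L^\epsilon$ has the form (8), with $\beta_1=b-\hat b$, $\beta_2=g-\hat g$ and $\kappa=\nu=0$. By Proposition 4, its average has the same second-order part as $\overline L$. Lemma 1 therefore applies at both levels and gives $F^\epsilon=H[\hat L^\epsilon]$ and $F^{(1)}=H[\overline{\hat L}]$. Proposition 4 then gives (b).

### Parts (a) and (b), backward case

Let $p^\epsilon_t(z)$ and $p_t(x)$ be the densities of $Z_t^\epsilon$ and $X_t$ for $t>-1$. The endpoint terms in (3) are handled by the following result, proved in Section 7.

**Proposition 5.** *Under (C2), $\sup_{0\le t\le T}\|p_t^\epsilon-\rho p_t\|_{L^1}\to0$, and $\log\frac{p^\epsilon}{\rho p}(Z^\epsilon_t,t)=o(1)$ on $[0,T]$.*

Together with Lemma 2, this shows that the averaged comparable process starts from $p_t$ and has generator $\overline{\tilde L}_{t-s}$.

Take $K^\epsilon=(\tilde L^\epsilon)^\dagger+\partial_t\log\rho$. We check order by order that it has the form (8).

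* At order $\epsilon^{-2}$, we have $L_0^\dagger=L_0$.
* At order $\epsilon^{-1}$, $\tilde L_1^\dagger$ has the same second-order part as $L_1$. Its coefficient of $\nabla_x$ is $\rho^{-1}\nabla_y\cdot(\rho h)-\tilde f$, which is $f$ by (C1). Its zeroth-order term $\kappa=\tilde L_1^\dagger1$ is centred by Lemma 3(ii).
* At order $1$, $\tilde L_2^\dagger$ differentiates only in $x$ and has the same second-order part as $L_2$.

Lemma 3 gives
$$\overline K=\big(\overline{\tilde L}\big)^*.$$
By Proposition 4, $\overline{\tilde L}$ therefore has the same second-order part as $\overline L$. Apply Lemma 1 to $Z^\epsilon$ with weight $\rho$, and to $X$ with weight $1$. This proves (a) and gives
$$
\begin{aligned}
G^\epsilon_t&=H_t[K^\epsilon]+\log p_0(X^\epsilon_0)-\log p_t(X^\epsilon_t)+o(1),\\
G^{(1)}_t&=H_t[\overline K]+\log p_0(X_0)-\log p_t(X_t),
\end{aligned}
$$
where the first line uses Proposition 5. That proposition also shows that the laws of $Z^\epsilon_0$ converge, as Proposition 4 requires. Since $p$ is continuous and positive, (b) follows from Proposition 4 and the continuous mapping theorem.

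### Parts (c) and (d)

Given $X$, the process $e^{-\Phi^{(2)}}$ is the stochastic exponential of a Wiener integral with bounded integrand. It is therefore a mean-one martingale, conditionally and unconditionally. Since $e^{-\Phi_t^{(1)}}$ is a likelihood ratio that depends only on $X$, we get $\mathbb Ee^{-\Phi_t}=\mathbb Ee^{-\Phi_t^{(1)}}=1$.

In the forward case $V=0$ at both levels. So $e^{-F^\epsilon}$, $e^{-F^{(1)}}$ and $e^{-F}$ are the stochastic exponentials of
$$-\int\theta\cdot dW,\qquad-\int\vartheta\cdot dB,\qquad-\int\vartheta\cdot dB-\int\xi\,dB^\circ .$$
The integrands are bounded, so all three are martingales. Orthogonality follows from $\langle B,B^\circ\rangle=0$. ∎

## 7. The endpoint terms: proof of Proposition 5

We first find one negative time at which $p^\epsilon$ is close to $\rho p$ in $L^1$. A maximal inequality then gives closeness along the whole path. Constants $C$ do not depend on $\epsilon$.

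**Step 1. There are times $s_\epsilon\in J=[-\frac23,-\frac13]$ with $\|(p^\epsilon-\rho p)(\cdot,s_\epsilon)\|_{L^1}\to0$.**

Let $\omega(x)$ be the probability density proportional to $(1+|x|^2)^{-m}$, and put $\mu=\omega\rho$. By Lemma 3, $\omega^{-1}L_1^\dagger\omega$ is a centred element of $\mathcal P$. Hence
$$(\partial_t-L^{\epsilon*})\mu=\mu\,(\epsilon^{-1}L_0\psi+u_0),$$
where $\psi=\Gamma(\omega^{-1}L_1^\dagger\omega)$ and $u_0=\partial_t\log\rho-\omega^{-1}L_2^\dagger\omega$ lie in $\mathcal P$.

Let $d=m+n$, $\gamma=1-1/d$ and $v=(p^\epsilon/\mu)^{\gamma/2}$. Since $(\partial_t-L^{\epsilon*})p^\epsilon=0$, the chain rule gives
$$
(\partial_t-L^{\epsilon*})(\mu v^2)=(1-\gamma)\,\mu\Big[\tfrac2\gamma\big|\sigma'\nabla_xv+\epsilon^{-1}\eta'\nabla_yv\big|^2+v^2\big(\epsilon^{-1}L_0\psi+u_0\big)\Big]. \tag{10}
$$
As $\int\mu v^{2/\gamma}dz=1$, Hölder's inequality gives
$$\int\mu v^2|u|\,dz\le C_u\qquad\text{for every }u\in\mathcal P. \tag{11}$$

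Integrate (10) over $\mathbb R^d\times J$ against cutoffs $\zeta_N=\zeta(z/N)\uparrow1$. For fixed $\epsilon$, $L^\epsilon\zeta_N\to0$ uniformly. So (H2) and (11) give
$$
\mathcal E:=\int_J\!\int\mu\big(|\nabla_xv|^2+\epsilon^{-2}|\nabla_yv|^2\big)
\le C+C\Big|\int_J\!\int\mu v^2\epsilon^{-1}L_0\psi\Big|<\infty .
$$
By (7), the last integral equals $-\int_J\int\mu v\,\epsilon^{-1}\nabla_yv\cdot\alpha\nabla_y\psi$. By Cauchy–Schwarz and (11), its modulus is at most $C\sqrt{\mathcal E}$. Thus $\mathcal E\le C$.

Next apply (6) with $k=4$ and $\delta=\frac12$ to starting points with $|y|<\epsilon^{-1/2}$. The other starting points have $\tau=t_0$. We obtain $\int_J\mathbb E[|Y^\epsilon_s|^2;\,s<\tau]\,ds\le C$. So there is a time $s=s_\epsilon\in J$ at which
$$
\int\mu\big(|\nabla_xv|^2+\epsilon^{-2}|\nabla_yv|^2\big)dz+\mathbb E\big[|Y_s^\epsilon|^2;\,s<\tau\big]\le C .
$$
Since $\mathbb P(\tau\le T)\to0$ and $X^\epsilon\Rightarrow X$, the laws of $Z^\epsilon_{s_\epsilon}$ are tight as $\epsilon\to0$.

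The functions $v(\cdot,s_\epsilon)$ are bounded in $H^1_{\rm loc}$, and their $y$-gradients tend to $0$. The exponent $2/\gamma=2d/(d-1)$ is subcritical for the Sobolev embedding. By the Rellich–Kondrachov theorem, every sequence $\epsilon\to0$ has a subsequence along which $s_\epsilon\to s_*$ and $v(\cdot,s_\epsilon)$ converges in $L^{2/\gamma}_{\rm loc}$ to a function of $x$ alone.

Along this subsequence, $p^\epsilon_{s_\epsilon}=\mu v^{2/\gamma}$ converges in $L^1_{\rm loc}$ to $\rho(\cdot,s_*)\,q(x)$ for some $q$. By tightness it converges in $L^1$. Finally, $X^\epsilon_{s_\epsilon}\Rightarrow X_{s_*}$ forces $q=p_{s_*}$. Since $s\mapsto(\rho p)(\cdot,s)$ is continuous in $L^1$ by Scheffé's lemma, Step 1 follows.

**Step 2. An approximate solution of the forward equation.**

Put $M=L_2^\dagger-(\partial_t\log\rho)-\partial_t$, so that
$$(L^{\epsilon*}-\partial_t)(\rho u)=\rho\,(\epsilon^{-2}L_0+\epsilon^{-1}L_1^\dagger+M)u.$$
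Define
$$
q_1=\Gamma L_1^\dagger p,\qquad q_2=\Gamma(L_1^\dagger q_1+Mp),\qquad\pi=\rho\,(p+\epsilon q_1+\epsilon^2q_2).
$$
By Lemma 3, $\Pi L_1^\dagger p=0$ and $\Pi(L_1^\dagger q_1+Mp)=(\overline L)^*p-\partial_tp=0$. So the terms of order $\epsilon^{-1}$ and $1$ cancel, leaving
$$
R:=(\partial_t-L^{\epsilon*})\pi=-\epsilon\rho\,(L_1^\dagger q_2+Mq_1+\epsilon Mq_2).
$$
Each $q_i$ is a finite sum of derivatives of $p$ multiplied by elements of $\mathcal P$. By (S1) and (S2), both $R$ and $\pi-\rho p$ are therefore $O(\epsilon)$ in $L^1$, uniformly for $t\in[-\frac23,T]$.

The ratios of derivatives of $p$ to $p$ are locally bounded, and $X^\epsilon$ is tight. So (5) also gives
$$\frac{\pi}{\rho p}(Z^\epsilon_t,t)=1+o(1)\qquad\text{on }[0,T]. \tag{12}$$

**Step 3. A maximal inequality.**

Let $\mathcal S_{s,t}$ be the positive, mass-preserving operator that carries densities of $Z^\epsilon$ from time $s$ to time $t$. For $t\ge s_\epsilon$, Duhamel's formula gives
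$$
|\pi_t-p^\epsilon_t|\le D_t:=\mathcal S_{s_\epsilon,t}\,|\pi_{s_\epsilon}-p^\epsilon_{s_\epsilon}|+\int_{s_\epsilon}^t\mathcal S_{s,t}|R_s|\,ds .
$$
By Steps 1 and 2, $\|D_t\|_{L^1}\le\|D_T\|_{L^1}\to0$. This proves the first claim of the proposition.

For $0\le s\le t$ we have $\mathcal S_{s,t}D_s\le D_t$. The Markov property and Bayes' formula then give
$$
\mathbb E\Big[\frac{D_s}{p_s^\epsilon}(Z_s^\epsilon)\ \Big|\ Z^\epsilon_r,\ r\ge t\Big]
=\frac{\mathcal S_{s,t}D_s}{p_t^\epsilon}(Z_t^\epsilon)\le\frac{D_t}{p_t^\epsilon}(Z_t^\epsilon).
$$
So $(D_t/p_t^\epsilon)(Z_t^\epsilon)$ is a nonnegative supermartingale in reversed time, with mean $\|D_T\|_{L^1}$ at time $T$. Apply the maximal inequality on finite sets of times, and use the continuity of $\pi/p^\epsilon$. For every $\delta>0$,
$$
\mathbb P\Big(\sup_{0\le t\le T}\Big|\frac{\pi}{p^\epsilon}(Z_t^\epsilon,t)-1\Big|>\delta\Big)\le\frac{\|D_T\|_{L^1}}{\delta}\longrightarrow0 .
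$$
Together with (12), this proves the second claim. ∎
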